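\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\medskip\leftline{\it #1}\nopagebreak}

\begin{document}

\title{Convergence to a soliton in an integrodifferential kinetic model of Fokker-Planck type for angiogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
In simulations of tumor induced angiogenesis, the tips of the growing vessels gather into a travelling lump, known as a soliton. We study this phenomenon in dimensions two and three for the kinetic model that couples a Fokker-Planck equation with memory to a diffusion equation for the angiogenic factor. We first prove that solutions are bounded uniformly in time, for all parameter values and for data of any size. When the ambient level of the factor is below a threshold, we show that the full system has a soliton in every direction, and that every nontrivial localized solution converges uniformly to an expanding shell made of these solitons. The threshold does not depend on the data. The shell follows a Wulff shape, with a logarithmic delay. The proofs use velocity averaging, explicit barriers, a reflection argument for the fundamental solution, and a uniqueness theorem for solutions defined for all times.

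\section{Introduction}

A tissue that lacks oxygen releases growth factors, and nearby vessels respond by sprouting. The tips of the sprouts move, branch, and stop when they meet a vessel that is already there (anastomosis). The speed and the shape of the advancing population of tips decide when the tissue will be supplied with blood. Bonilla, Capasso, Alvaro and Carretero \cite{BCAC} proposed a kinetic description of this process. We take it in the form analyzed by Carpio and Duro \cite{CD}. The density of tips $p(t,x,v)$ and the concentration $c(t,x)$ of tumor angiogenic factor (TAF) satisfy
\begin{align}
\partial_tp+v\cdot\nabla_xp+\nabla_v\cdot[(F(c)-kv)p]-\sigma\Delta_vp&=\alpha(c)\rho(v)p-\gamma Wp,\label{p}\\
\partial_tc-d\Delta_xc&=-\eta cj,\label{c}
\end{align}
for $x,v\in\R^N$, $N=2,3$, with initial data $p_0,c_0$. Here
\begin{gather*}
\alpha(c)=\frac{\alpha_1c}{c_R+c},\qquad F(c)=\frac{d_1\nabla_xc}{(1+\gamma_1c)^{q_1}},\qquad \omega(v)=\frac{|v|}{1+e^{\delta_0(|v|^2-v_{max}^2)}},\\
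\tilde p=\int p\,dv,\qquad j=\int\omega p\,dv,\qquad W(t,x)=\int_0^t\tilde p(s,x)\,ds,
\end{gather*}
and all the constants are positive. The function $W$ measures the density of the network laid down by the tips. We choose units in which $k=\sigma=\gamma=1$.

Global existence and uniqueness were proved in \cite{CD}, where the long time asymptotics are listed as an open problem. Later work has dealt with annular domains \cite{CDN}, convergent schemes \cite{scheme} and mean field limits \cite{CF}. What should happen for long times was discovered numerically by Bonilla, Carretero, Terragni and Birnir \cite{BCTB}: the tips form a stable solitary wave, which they call a soliton. In \cite{BCTB,BCT,BCT2} its profile is computed formally, by passing to an overdamped equation, freezing the TAF and neglecting diffusion. The authors of \cite{BCT} state that they expect the soliton to be asymptotically stable for the kinetic equation. To our knowledge, it had not been proved that (\ref{p})-(\ref{c}) has any travelling wave, nor that its solutions stay bounded.

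We obtain three results. The last two concern a localized population of tips in a TAF field that tends to a constant $c_\infty>0$ at infinity.
\begin{itemize}
\item For all parameter values, $p$, $F$ and $W$ are bounded uniformly in time, and the tips disappear from every bounded region (Theorem 3.1).
\item If $d_1c_\infty$ is small, the edge of the network in the direction $\be$ stays within a bounded distance of $s(\be)t-\frac{N+2}{2\lambda(\be)}\log t$. The speed $s(\be)$ and the decay rate $\lambda(\be)$ are given by an eigenvalue problem in $v$ (Theorem 4.1).
\item If $\alpha(c_\infty)$ is small too, the system has planar travelling waves with profiles $P_\be$ that decay exponentially at both ends, and every solution satisfies
\begin{equation}\label{main}
\sup_{x=|x|\be,\;v}\Big|p(t,x,v)-P_\be\Big(|x|-s(\be)t+\frac{N+2}{2\lambda(\be)}\log t-x_\infty(\be),v\Big)\Big|\to0
\end{equation}
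as $t\to\infty$. Only the continuous shift $x_\infty$ depends on the data (Theorem 7.1).
\end{itemize}
Whatever the constants of the model, both smallness conditions hold once $c_\infty$ is below a threshold. No smallness is required of $p_0$ or of $c_0-c_\infty$. A uniform ambient field imposes no drift, so diffusion cannot be neglected. For slow branching our soliton is close to the derivative of the critical Fisher-KPP front, in place of the squared hyperbolic secant of \cite{BCTB}.

Formula (\ref{main}) has a classical counterpart for the scalar Fisher-KPP equation. The logarithmic delay is due to Bramson \cite{Br}, the factor $N+2$ to G\"artner \cite{Ga}, and convergence with a direction dependent shift to Roquejoffre, Rossi and Roussier-Michon \cite{RRR}. Waves and spreading speeds for kinetic equations with velocity jumps were studied in \cite{BCN,BC}. Less is known when solutions cannot be compared with each other. The delay was found up to $O(1)$ for the nonlocal Fisher-KPP equation on the line in \cite{BHR}. Avery and Scheel \cite{AS} and Avery \cite{Av} proved, in one dimension, that marginally stable fronts are selected by open sets of steep data; see the survey \cite{AHS}. For a one dimensional reaction-diffusion model in which tips are stopped by their own trails, Kreten \cite{Kr1,Kr2} constructed pulses and studied their local stability. These results do not apply to (\ref{p})-(\ref{c}). It is a multidimensional hypoelliptic system with memory, no comparison principle is available, and we allow large data.

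The proofs exploit the memory in two ways. First, at a given point, $\tilde p$ can be large only for a short time before $W$ becomes large. Velocity averaging shows that $p$ cannot concentrate on such short times, and this gives the uniform bounds. Second, the integral of $W\tilde p$ in time is $W^2/2$, so that $W$ solves the Fisher-KPP equation in the diffusive limit. This integration appears in \cite{BCTB,BCT2} and, much earlier, in epidemic models \cite{Ar}. We use it to prove that a solution of the kinetic system defined for all $t\in\R$ is determined by its behavior far ahead of the front. From the scalar theory we borrow two ideas: the front acts as an absorbing boundary for the linearized equation \cite{HNRR}, and a first moment fixes the shift \cite{NRR}.

Our hypotheses are the following:
\begin{itemize}
\item[(H1)] $\rho$ is positive and smooth, has bounded derivatives of all orders, and tends to zero at infinity. No symmetry is assumed.
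\item[(H2)] $p_0$ is continuous, $0\le p_0\le Ce^{-|v|^2/4}$, and $0\le c_0\in W^{1,\infty}$.
\item[(H3)] $p_0\not\equiv0$ and $e^{|v|^2/4}p_0+|c_0-c_\infty|+|\nabla c_0|\le Ce^{-|x|^2/C}$, for some $c_\infty>0$ and some $C$.
\end{itemize}
A constant is called {\it structural} if it depends only on $N,d,\eta,c_R,\gamma_1,q_1,\rho,\omega$ and on an upper bound for $\alpha_1,d_1,c_\infty$. We write $\langle v\rangle=(1+|v|^2)^{1/2}$ and $s_\pm=\max(\pm s,0)$, and $(\cdot,\cdot)$ is the scalar product of $L^2_v$.

Section 2 collects the linear estimates. Section 3 contains the uniform bounds. Section 4 locates the front, and Section 5 identifies the solution just ahead of it. Section 6 proves the uniqueness theorem. Section 7 deduces that the solitons exist and attract all solutions. We do not know whether convergence persists for strong chemotaxis or fast branching, and we do not treat the slab with a tumor at the boundary that is used in the simulations.

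\section{Linear Fokker-Planck operators with Gaussian weights}

Set $m(v)=(2\pi)^{-N/4}e^{-|v|^2/4}$, $[g]=\int gm\,dv$, and
\[
\cH=-\Delta_v+\frac{|v|^2}4-\frac N2,\qquad \cD=\frac v2-\nabla_v,\qquad \cP=\partial_t+\frac1\eps v\cdot\nabla_x+\frac1{\eps^2}\cH.
\]
The parameter $\eps>0$ ranges over a bounded interval, and the constants in this section do not depend on it. The substitution $p(t/\eps^2,x/\eps,v)=\eps^4m(v)f(t,x,v)$ turns (\ref{p}) into
\begin{equation}\label{f}
\cP f=(\eps^{-2}\alpha(c)\rho-w)f+G\cdot\cD f,\qquad w=\frac W{\eps^2}=\int_0^t[f]\,ds,\qquad G=\frac F{\eps^2}.
\end{equation}
Let $S(t)$ be the solution operator of $\cP g=0$. Its kernel is the classical field free fundamental solution (see \cite[Section 2]{CD}) conjugated by $m$. With $\tau=t/\eps^2$ and $\vartheta=\tanh(\tau/2)$, it equals
\begin{gather}
M_\tau(v,v')\,\mathsf K\big(t-2\eps^2\vartheta,\;x-x'-\eps\vartheta(v+v')\big),\label{kernel}\\
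M_\tau(v,v')=\big(2\pi(1-e^{-2\tau})\big)^{-N/2}\exp\Big(-\frac{\vartheta|v+v'|^2}8-\frac{|v-v'|^2}{8\vartheta}\Big),\nonumber
\end{gather}
where $\mathsf K(t,\cdot)$ is the kernel of $e^{t\Delta}$. A {\it weight} is a function $\varpi(x)>0$ such that $\log\varpi$ is Lipschitz, and $\|g\|_\varpi=\sup_{x,v}|g|/\varpi$. Constants depend on $\varpi$ only through that Lipschitz constant.

\head{Lemma 2.1.} {\it Let $l\ge0$. For $0<t\le1$, and for all $t>0$ if $\varpi=1$,
\begin{itemize}
\item[(S1)] $\|\langle v\rangle^lSg\|_\varpi\le C\|\langle v\rangle^lg\|_\varpi$, and
\[
\|\langle v\rangle^{l+1}Sg\|_\varpi+\|\langle v\rangle^l\nabla_vSg\|_\varpi+\|\langle v\rangle^lS\cD g\|_\varpi\le C(1+\tau^{-1/2})\|\langle v\rangle^lg\|_\varpi,
\]
\item[(S2)] $|Sg|+|S\cD g|\le C\varpi\,(m+\eps^2+\tau^{-1/2}e^{-\tau/2})\|g\|_\varpi$,
\item[(S3)] $\|Sg-m\,e^{t\Delta}[g]\|_\varpi\le C\tau^{-1/2}\|g\|_\varpi$.
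\end{itemize}}

\head{Proof.} Integrating the heat kernel in (\ref{kernel}) against $\varpi(x')$ gives at most $C\varpi(x)e^{C\eps\vartheta|v+v'|}$, and $M_\tau$ absorbs the exponential. A derivative in $v$ or $v'$ of the heat kernel costs $C\vartheta(\tau-2\vartheta)^{-1/2}\le C\tau^{-1/2}$. A derivative of $M_\tau$, or a factor $|v|+|v'|$, costs $C\vartheta^{-1/2}$. Since $\langle v\rangle\le2\langle v'\rangle\langle v-v'\rangle$, this proves (S1), and with it (S2) and (S3) for $\tau\le4$.

For $\tau\ge4$, the function $M_\tau-m(v)m(v')$ and its gradient are bounded by $Ce^{-\tau}e^{-(|v|^2+|v'|^2)/8}$. The adjoint of $\cD$ annihilates $m$, and $me^{C\eps|v|}\le C'(m+\eps^2)$. This gives (S2). Replacing the heat kernel in (\ref{kernel}) by $\mathsf K(t,x-x')$ costs a factor $C\tau^{-1/2}\langle v+v'\rangle$, which gives (S3). \hfill$\square$

\medskip
Solutions are understood as continuous functions that satisfy Duhamel's formula. We consider the linear equation
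\begin{equation}\label{lin}
\cP g=a(t,x,v)g+G(t,x)\cdot\cD g+h.
\end{equation}

\head{Lemma 2.2.} {\it Let $g$ solve (\ref{lin}) on $[t-1,t]$, with $|a|+|G|\le C_0$ and $\|g\|_\varpi+\|h\|_\varpi\le X$. At time $t$ we have:
\begin{itemize}
\item[(i)] $|g|\le CX\varpi(m+\eps^2)$. If $g\ge0$, no lower bound for $a$ enters the constant.
\item[(ii)] $\langle v\rangle|g|+|\nabla_vg|\le CX\varpi$. If $h=0$, the left hand side may be multiplied by any power of $\langle v\rangle$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(iii)] Let $g_i$ and $\cP g_i$ be bounded in $\|\cdot\|_\varpi$ on bounded time intervals, with $\eps=\eps_i$ constant or tending to zero. Then a subsequence of $g_i$ converges, locally uniformly in $(t,x)$ and uniformly in $v$. If $\eps_i\to0$, the limit has the form $m(v)y(t,x)$, and $\partial_ty-\Delta y$ is the weak limit of $[\cP g_i]$.
\end{itemize}}

\head{Proof.} For (i), insert (S2) in Duhamel's formula and note that $\int_0^1\tau^{-1/2}e^{-\tau/2}dt\le C\eps^2$. If $g\ge0$, the term $-a_-g$ can be dropped.

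For (ii), set $Y_l=\|\langle v\rangle^{l+1}g\|_\varpi+\|\langle v\rangle^l\nabla_vg\|_\varpi$. By (S1),
\[
Y_l(s)\le\frac{C\|\langle v\rangle^lg(s_0)\|_\varpi}{(s-s_0)^{1/2}}+C\int_{s_0}^s\frac{Y_l(s')+\|\langle v\rangle^lh(s')\|_\varpi}{(s-s')^{1/2}}\,ds'.
\]
The same estimate for the Picard iterates shows that $Y_l$ is finite. We apply the singular Gronwall lemma with $l=0$, and then inductively in $l$ if $h=0$.

In (iii), the last $\delta$ units of time contribute $O(\delta)$ to Duhamel's formula. For fixed $\eps$, the rest is equicontinuous and decays uniformly in $v$. If $\eps\to0$, (S3) allows us to replace $S$ by the heat semigroup, with an error $O(\eps)$. \hfill$\square$

\head{Lemma 2.3.} {\it Let $\Omega\subset(t_0,t_1)\times\R^{2N}$ be open. Let $G$ be bounded, and let $a$ be locally bounded and bounded above. Assume that $g$ is continuous and bounded above on $\overline\Omega$, that $\nabla_vg$ is locally bounded in $\Omega$, and that $\cP g\le ag+G\cdot\cD g$ in $\Omega$. If $g\le0$ on $\partial\Omega\cap\{t<t_1\}$, then $g\le0$ in $\Omega$.}

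\head{Proof.} After multiplying $g$ by $e^{-Ct}$, the full zero order coefficient of the operator is at least $|v|^2/(8\eps^2)$. For $\delta>0$, the function $(g-\delta)_+$, extended by zero outside $\Omega$, is then a bounded weak subsolution that vanishes at $t_0$. We integrate against $e^{-\langle x\rangle-\langle v\rangle}$ and apply Gronwall's lemma. \hfill$\square$

\medskip
Under (H1)-(H2), estimate (S1) and the contraction principle give a unique local solution of (\ref{p})-(\ref{c}) with $p/m$, $c$ and $\nabla c$ bounded. The maximum principle gives $0\le c\le e^{td\Delta}c_0$ and $0\le p\le e^{Ct}\|p_0\|_\infty$. Hence $j$ and $F$, and then $p/m$, are bounded on bounded time intervals, and the solution is global. It is the solution of \cite[Theorem 5.1]{CD} whenever that theorem applies. If $p_0\not\equiv0$, then $p>0$ for $t>0$, by the Feynman-Kac and Girsanov formulas and the positivity of (\ref{kernel}).

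We next linearize at $p=0$, $c=c_\infty$. The natural scale is given by
\begin{equation}\label{eps}
\eps^2=\alpha(c_\infty)\int\rho m^2dv,\qquad r=\rho\Big/\int\rho m^2dv,\qquad \cL=\cP-r.
\end{equation}
For $\mu\in\R^N$, let $H(\mu)$ be the number such that the self-adjoint operator
\[
\cA_\mu=\eps^{-2}\cH-r-\eps^{-1}\mu\cdot v+H(\mu)
\]
has lowest eigenvalue zero in $L^2_v$. Let $\varphi=\varphi_\mu>0$ be the normalized eigenfunction, and let $\cA_\mu^{-1}$ be the inverse on $\varphi^\perp$. Then $\cL(e^{H(\mu)t-\mu\cdot x}\varphi_\mu)=0$. We set
\[
u=v-2\eps\mu,\qquad \hat v=\eps^{-1}v-\nabla H(\mu).
\]
We denote by $\cG$ the class of smooth functions of $(\eps\mu,u)$ whose derivatives of all orders, including order zero, are $O(e^{-\kappa|u|^2})$ for every $\kappa<1/4$, uniformly in $\eps$ and $\mu$.

\head{Lemma 2.4.} {\it The following properties hold, with structural constants.
\begin{itemize}
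\item[(E1)] $H(\mu)-|\mu|^2$ is a positive function of $\eps\mu$, bounded with all its derivatives. As $\eps\to0$ it tends to $1$, locally uniformly in $\mu$. Moreover, $H\ge(1+|\mu|^2)/C$ and $1/C\le\nabla^2H\le C$.
\item[(E2)] $\varphi\in\cG$, $\varphi=m(u)+O(\eps^2)$ uniformly, and $\varphi\ge e^{-\kappa|u|^2}/C_\kappa$ for $\kappa>1/4$. In particular, $|\psi|\le C\varphi^{9/10}$ for $\psi\in\cG$. Multiplication by $\eps\hat v$ preserves $\cG$, and $\eps^{-2}\cA_\mu^{-1}$ preserves $\cG\cap\varphi^\perp$.
\item[(E3)] $\eps^2\cA_\mu1=|u|^2/4+O(1)$ and $(\hat v\varphi,\varphi)=0$. For every vector $\nu$,
\[
(\nu\cdot\hat v\,\varphi,\cA_\mu^{-1}(\nu\cdot\hat v\,\varphi))=\tfrac12\nu\cdot\nabla^2H\,\nu.
\]
\end{itemize}}

\head{Proof.} In the variable $u$ we have $\eps^2\cA_\mu=\cH-\eps^2r(u+2\eps\mu)+\eps^2(H-|\mu|^2)$. The potentials $s\,r(\cdot+y)$, with $s\ge0$ bounded and $y\in\R^N$, form a relatively compact subset of $L^\infty$. The lowest eigenvalue of $\cH-s\,r(\cdot+y)$ is therefore simple with a uniform gap. By perturbation theory \cite{Ka}, the eigenvalue, the eigenfunction and the reduced resolvent have bounded derivatives of all orders in $(s,y)$. The eigenvalue is at most $-s\int r(\cdot+y)m^2$, and it differs from this value by $O(s^2)$. This gives (E1), except for the lower bound on $\nabla^2H$. The first and second order perturbation formulas give (E3).

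Interior elliptic estimates and Harnack's inequality turn the $L^2$ bounds into pointwise bounds on balls. Outside a large ball, $e^{-\kappa|u|^2}$ is a strict supersolution if $\kappa<1/4$ and a subsolution if $\kappa>1/4$. We obtain (E2) by comparison, applied inductively to the differentiated equations, since $\eps\hat v=u+O(\eps^2)$.

Finally, let $|\nu|=1$ and $\psi=\nu\cdot\hat v\,\varphi$. Then $(\psi,\cA_\mu\psi)=\eps^{-2}\int|\nabla_v(\nu\cdot\hat v)|^2\varphi^2=\eps^{-4}$. By the Cauchy-Schwarz inequality, $(\psi,\cA_\mu^{-1}\psi)\ge\|\eps\psi\|_2^4\ge1/C$. \hfill$\square$

\medskip
Let $I(\zeta)=\sup_\mu(\mu\cdot\zeta-H(\mu))$. By (E1),
\begin{equation}\label{I}
|\zeta|^2/4-C\le I(\zeta)\le C|\zeta|^2-1/C.
\end{equation}
The {\it Wulff shape} $\{I\le0\}$ is a smooth strictly convex body with the origin in its interior. For a unit vector $\be$, let $s_\be\be$ be its boundary point in that direction, and let $\mu_\be=\nabla I(s_\be\be)$. These depend smoothly on $\be$, and $s_\be=\min_{\mu\cdot\be>0}H(\mu)/(\mu\cdot\be)$, as in the Freidlin-G\"artner formula \cite{GF}. The vectors $\mu_\be$ fill the surface
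\[
\Sigma=\{\mu:\ \mu\cdot\nabla H(\mu)=H(\mu)\},
\]
on which $1/C\le|\mu|\le C$. We shall also use
\begin{equation}\label{psi1}
\beta=\tfrac12\mu\cdot\nabla^2H(\mu)\mu,\qquad \psi_1=-\cA_\mu^{-1}(\mu\cdot\hat v\,\varphi).
\end{equation}

\section{Bounds that are uniform in time}

In this section we work in the original variables. Thus $f=p/m$ solves (\ref{f}) with $\eps=1$.

\head{Theorem 3.1.} {\it Assume (H1)-(H2). For all values of the parameters:
\begin{itemize}
\item[(i)] $p/m$, $\nabla c$ and $W$ are bounded uniformly for $t\ge0$.
\item[(ii)] The function $E(t)=\sup_{x,v}e^{-|x|}p/m$ is integrable on $(0,\infty)$, and $E(t')\le CE(t)$ for $t\le t'\le t+1$. In particular, $E(t)\to0$.
\item[(iii)] If (H3) holds, there is a structural constant $C$ such that
\[
\limsup_{t\to\infty}\|p/m\|_\infty\le C\min\Big\{1,\ \limsup_{t\to\infty}\|\tilde p\|_\infty\Big\}.
\]
Furthermore, $p/m$, $c-c_\infty$ and $\nabla c$ have Gaussian decay in $x$, uniformly on bounded time intervals.
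\end{itemize}}

We need the averaging lemma of DiPerna and Lions \cite{DL}.

\head{Lemma 3.2.} {\it Let $g,h_0,h_1\in L^2(\R^{1+N}\times B_1)$ satisfy $\partial_tg+v\cdot\nabla_xg=h_0+\nabla_v\cdot h_1$, and let $\psi\in C_c^\infty(B_1)$. Then
\[
\Big\|\int g\psi\,dv\Big\|_{H^{1/4}(\R^{1+N})}\le C_\psi(\|g\|_2+\|h_0\|_2+\|h_1\|_2).
\]}

\head{Proof of Theorem 3.1.} Suppose that $p\le K$ and $c\le\bar c$ on $[t_0,t_1]$, with $K\ge256$. Set
\[
\Lambda=K^{1/2},\qquad R=K^{3/8},\qquad q=48N.
\]
Until (\ref{improve}), constants depend only on $\bar c$ and on the parameters. We shall see that the force is at most of order $\Lambda$ and that the relevant velocities are at most of order $R$. The argument closes because $\Lambda R\ll K$.

\step{Step 1: Estimates on the angiogenic factor}

We have $j\le CK$. Duhamel's formula for (\ref{c}) on an interval of length $T$ gives
\begin{equation}\label{gradc}
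\|\nabla c(t)\|_\infty\le C\sup_{[t-T,t]}\|c\|_\infty\Big(T^{-1/2}+T^{1/2}\sup_{[t-T,t]}\|j\|_\infty\Big).
\end{equation}
Thus $|\nabla c|+|F|\le C\Lambda$ for $t\ge t_0+1/2$. We claim the one-sided bound
\begin{equation}\label{ct}
-\partial_tc\le CR^2\qquad\text{for }t\ge t_2:=t_0+1.
\end{equation}
We test (\ref{p}) with $\omega(v)$, whose second derivatives are integrable, and drop the anastomosis term. We find
\begin{equation}\label{jt}
\partial_tj\le\nabla_x\cdot A+B,\qquad |A|\le CK,\quad |B|\le CK\Lambda.
\end{equation}
The term that we dropped is bounded on bounded time intervals. By parabolic regularity, $y=-\partial_tc$ is therefore bounded on compact subintervals of $(0,\infty)$, and $\nabla y\in L^2_{loc}$. This justifies the computations below.

Let $Q_i=(t-i^2R^{-2},t]\times B_{i/R}(x)$, and let $\phi$ denote cut-off functions adapted to these cylinders. Multiplying (\ref{c}) by $\phi^2c$ on $Q_4$, we see that the mean of $|\nabla c|^2+jc^2$ on $Q_3$ is at most $CR^2$. Multiplying by $\phi^2\partial_tc$ on $Q_3$, we get
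\[
\iint\phi^2y^2\le CR^2\iint_{Q_3}(|\nabla c|^2+jc^2)+\eta\langle\partial_tj,\phi^2c^2\rangle.
\]
By (\ref{jt}), the mean of $y^2$ on $Q_2$ is at most $C(R^4+K\Lambda)=2CR^4$. On the other hand,
\[
\partial_ty-d\Delta y+\eta jy=\eta c\,\partial_tj\le\nabla_x\cdot A'+B',\qquad |A'|\le CK,\quad |B'|\le CK\Lambda.
\]
The local maximum principle \cite[Chapter III]{LSU} bounds $\sup_{Q_1}y$ by a constant times the sum of the quadratic mean of $y$ on $Q_2$, $R^{-1}\|A'\|_\infty$ and $R^{-2}\|B'\|_\infty$. The constant does not depend on $j$, since $jy(y-l)_+\ge0$ at all levels $l\ge0$. This proves (\ref{ct}).

\step{Step 2: A localized energy inequality}

Write $F=\nabla_x\Phi(c)$, with $\Phi(0)=0$ and $0<\Phi'\le d_1$. By (\ref{ct}),
\[
(\partial_t+v\cdot\nabla_x+F\cdot\nabla_v)\big(|v|^2/2-\Phi(c)\big)=-\Phi'(c)\partial_tc\le CR^2.
\]
Fix $x_0$ and set
\[
h=p\exp\Big(\frac{|v|^2/2-\Phi(c)}{R^2}-\frac{\langle x-x_0\rangle}R\Big),\qquad V=W+\frac{|v|^2}{2R^2}.
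\]
The weight in $v$ produces the damping coefficient $R^{-2}(1-R^{-2})|v|^2$. Part of it absorbs the term $|v|/R$ that comes from the weight in $x$. We obtain
\[
\mathcal Th:=\partial_th+v\cdot\nabla_xh+\big(F-(1-2R^{-2})v\big)\cdot\nabla_vh-\Delta_vh+Vh\le Ch.
\]
Fix $t\in[t_2+1,t_1]$. Define $g(s)=\min(1,s-t_2)e^{(s-t)/2}h(s)^{q/2}$ for $s\in[t_2,t]$, and $g=0$ for other $s$. Then $\mathcal Tg\le Cg+g_0$ on $\R^{1+2N}$, where $g_0=1_{[t_2,t_2+1]}e^{(s-t)/2}h^{q/2}$. Let $\|\cdot\|$ be the norm of $L^2(\R^{1+2N})$ and set
\[
\cS^2=\|g\|^2+\|\nabla_vg\|^2+\|V^{1/2}g\|^2+\|g_0\|^2,\qquad D=\sup_{[t_2,t_2+1]}\|p/m\|_\infty.
\]
Multiplying by $g$ and integrating, we get
\begin{equation}\label{energy}
\|h(t)\|_{L^q}^q+\cS^2\le C_1(\|g\|^2+\|g_0\|^2),\qquad \|g_0\|^2\le CR^ND^qe^{-(t-t_0)}.
\end{equation}

\step{Step 3: Absorbing the growth term}

We claim that, for $0<\delta<1$ and $\Theta>0$,
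\begin{equation}\label{absorb}
\|g\|\le C\delta\cS+C_\delta(\Lambda R/\Theta)^{1/4}\cS+C_\delta R^{N/2}\Theta^{q/2}.
\end{equation}
The region where $W>\delta^{-2}$ or $|v|>2R/\delta$ contributes at most $\delta\cS$. Elsewhere $g$ equals $g_1=\phi(v)g$, where $\phi$ is a cut-off supported in $|v|\le3R/\delta$. The inequalities of Nash and H\"older give
\[
\|g_1\|_{L^2_v}\le\delta\|\nabla_vg_1\|_{L^2_v}+C_\delta\Big(\int g_1^{2/q}dv\Big)^{q/2},
\]
and $\int g_1^{2/q}dv\le C_\delta\,\tilde p\,e^{(s-t)/q}e^{-|x-x_0|/R}$. The region where $\tilde p\le\Theta$ therefore contributes at most $C\delta\cS+C_\delta R^{N/2}\Theta^{q/2}$.

There remains the set $\Omega=\{(s,x):\tilde p>\Theta,\ W\le\delta^{-2}\}$. Since $\partial_sW=\tilde p$,
\begin{equation}\label{thin}
|\{s:(s,x)\in\Omega\}|\le\delta^{-2}\Theta^{-1}\qquad\text{for every }x.
\end{equation}
Let $\psi\ge0$ be a mollifier in $v$ at scale $\delta$, so that $\|g_1-g_1*\psi\|\le C\delta\cS$. As in \cite{GIMV}, we apply the averaging lemma to a solution that lies above our subsolution. We have
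\[
(\Lambda+\partial_s+v\cdot\nabla_x-\Delta_v)g_1\le g_2:=C_\delta\Lambda(g+|\nabla_vg|)+g_0.
\]
Let $\bar g$ be the $L^2$ solution of the corresponding equation. Then $0\le g_1\le\bar g$, and the energy identity gives $\|\bar g\|+\Lambda^{-1/2}\|\nabla_v\bar g\|\le C_\delta\cS$. For $|v_0|\le4R/\delta$, we use the variables $s'=\Lambda s$, $x'=\Lambda(x-sv_0)$, $v'=v-v_0$, in which
\[
(\partial_{s'}+v'\cdot\nabla_{x'})\bar g=\Lambda^{-1}g_2-\bar g+\nabla_{v'}\cdot(\Lambda^{-1}\nabla_{v'}\bar g),\qquad \partial_s=\Lambda(\partial_{s'}-v_0\cdot\nabla_{x'}).
\]
We apply Lemma 3.2, square, and integrate in $v_0$. The result is
\[
\big\||\partial_s|^{1/4}(\bar g*\psi)\big\|_{L^2(|v|\le4R/\delta)}\le C_\delta(\Lambda R)^{1/4}\cS.
\]
The embedding $\dot H^{1/4}(\R_s)\subset L^4(\R_s)$, H\"older's inequality and (\ref{thin}) now give $\|1_\Omega\,g_1*\psi\|\le C_\delta(\Lambda R/\Theta)^{1/4}\cS$. This proves (\ref{absorb}).

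\step{Step 4: Uniform bounds on the density of tips}

We choose $\delta$ small, and then $\Theta=C\Lambda R=CK^{7/8}$ with $C$ large. From (\ref{energy}) and (\ref{absorb}),
\[
\sup_{x_0}\|p(t)\|_{L^q(B_1(x_0)\times\R^N)}\le CR^{N/q}\big(K^{7/8}+De^{-(t-t_0)/q}\big).
\]
For $\tau\le1$, the field free kernel for $p$ is $e^{N\tau}$ times a Gaussian probability density in $(x',v')$ with bounded covariance. It is at most $C\tau^{-2N}$, and its gradient in $v'$ has $L^1$ norm at most $C\tau^{-1/2}$ \cite[Lemma 2.1]{CD}. Dropping $-Wp$ in Duhamel's formula, we get
\[
\|p(t)\|_\infty\le C\tau^{-2N/q}\sup_{x_0}\|p(t-\tau)\|_{L^q(B_1(x_0)\times\R^N)}+C\Lambda\tau^{1/2}K.
\]
With $\tau=1/(C'K)$ and $C'$ large, we obtain for $t_0+3\le t\le t_1$
\begin{equation}\label{improve}
\|p(t)\|_\infty\le CK^{1/16}\big(K^{7/8}+De^{-(t-t_0)/q}\big)+K/2.
\end{equation}
Take $t_0=0$ and $K=\max(256,\sup_{[0,t_1]}\|p\|_\infty)$. Then (\ref{improve}) bounds $K$ independently of $t_1$. So $p$ is bounded, and so is $\nabla c$, by (\ref{gradc}).

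Under (H3), $\limsup\|c\|_\infty\le c_\infty$. For large $t_0$ we may take $\bar c=c_\infty+1$ and $K=\max(256,\frac32\limsup\|p\|_\infty)$. Letting $t\to\infty$ in (\ref{improve}) gives structural bounds for $\limsup\|p\|_\infty$ and $\limsup\|F\|_\infty$.

Choose $R_0$ such that $|v|^2/4-N/2-F\cdot v/2-\alpha\rho\ge1$ for $|v|>R_0$ and $t\ge t_0$. Lemma 2.3 in this region gives $f\le K\sup_{|v|\le R_0}m^{-1}+e^{-(t-t_0)}\|f(t_0)\|_\infty$. Hence the bounds obtained for $p$ hold for $f=p/m$ too.

\step{Step 5: The density of vessels and local extinction}

Let $\varpi=1$ or $\varpi=e^{|x|}$. For fixed $\tau>0$, the kernel of $S(\tau)$ is at most $C_\tau e^{-2|x-x'|-|v'|^2/C_\tau}$. Splitting the integral at a large value of $|v'|$, we find for $g\ge0$
\begin{equation}\label{split}
S(\tau)g\le\tfrac14\varpi\|g\|_\varpi+C_\tau\int e^{-2|x-x'|}[g](x')\,dx'.
\end{equation}
We have $\cP f\le Cf+\cD\cdot(Ff)$. By (S1) and Gronwall's lemma, $\|f(t')\|_\varpi\le C\|f(t)\|_\varpi$ for $t\le t'\le t+1$. For small $\tau$ it follows that
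\begin{equation}\label{half}
\|f(t+\tau)\|_\varpi\le\tfrac12\|f(t)\|_\varpi+C\sup_x\frac1{\varpi(x)}\int e^{-2|x-x'|}\tilde p(t,x')\,dx'.
\end{equation}
Here $\tau$ and $C$ depend on the data only through the bound for $F$. With $\varpi=1$, this completes the proof of the inequality in (iii).

The function $P=\int_0^tf\,ds$ increases with $t$ and satisfies $\cP P\le f(0)+CP+\cD\cdot\int_0^tFf\,ds$. Set $M=\|P(t)\|_\infty$. The same argument gives
\[
M\le\tfrac12M+C+C\sup_{x_0}\int_{B_1(x_0)}W(t,x)\,dx.
\]
Integrating (\ref{p}) in $v$ and in time, we get
\[
\tfrac12W^2\le\tilde p(0)+CW-\nabla_x\cdot\int vmP\,dv.
\]
Testing with a cut-off function yields $\int_{B_1(x_0)}W^2\le C(1+M)$. Therefore $M\le C(1+M)^{1/2}$, and $W$ is bounded. Now integrate (\ref{half}) in $t$, with $\varpi=e^{|x|}$. The last term contributes at most $C\int e^{-|x'|}W(\infty,x')dx'$, and (ii) follows.

Finally, $e^{-\mu\cdot x+(2|\mu|^2+C)t}$ is a supersolution of (\ref{f}) for every $\mu$. Under (H3), we apply Lemma 2.3 and optimize in $\mu$ to obtain the Gaussian decay of $f$. That of $c-c_\infty$ and $\nabla c$ follows from Duhamel's formula. \hfill$\square$

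\section{Position of the front}

From now on we assume (H1)-(H3) and use the scaled variables, with $\eps$ given by (\ref{eps}). We set $\chi=d_1c_\infty$ and $c=c_\infty(1-\eps^2b)$. The system becomes
\begin{gather}
\cL f=(a-w)f+G\cdot\cD f,\qquad \partial_tb-d\Delta b=(1-\eps^2b)J,\qquad \partial_tw=[f],\label{sys}\\
a=r\Big(\frac{\alpha(c)}{\alpha(c_\infty)}-1\Big),\qquad G=-\frac{\chi\eps\nabla b}{(1+\gamma_1c)^{q_1}},\qquad J=\eta[\omega f].\nonumber
\end{gather}
The coefficient $a$ is a decreasing function of $b$ that vanishes at $b=0$, with Lipschitz constant $C\eps^2$. We define
\begin{gather*}
n=\frac{N+2}2,\qquad \xi_\mu(t,x)=\mu\cdot x-H(\mu)t+n\log t,\\
R_\be(t)=s_\be t-\frac{n\log t}{\mu_\be\cdot\be},\qquad \Psi(s)=(1+s_+)e^{-s_+}.
\end{gather*}
For $x=|x|\be$ we have $\xi_{\mu_\be}(t,x)=(\mu_\be\cdot\be)(|x|-R_\be(t))$.

\head{Theorem 4.1.} {\it There are structural constants $\chi_0,K_0,\theta_0>0$ such that, if $\chi\le\chi_0$, every solution has the following properties.
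\begin{itemize}
\item[(i)] For all large $t$, $f\le K_0(m+\eps^2)$ and $|G|\le K_0\chi$.
\item[(ii)] For $t\ge1$ and $\mu$ in a bounded set,
\[
f+w\le C\Psi(\xi_\mu),\qquad |b|+|\nabla b|\le Ce^{-\theta_0(\xi_\mu)_+}.
\]
\item[(iii)] For large $t$, $w(t,x)\ge1/C$ whenever $x=|x|\be$ and $|x|\le R_\be(t)$.
\end{itemize}
The constants $C$ depend on the solution.}

\head{Proof.}

\step{Step 1: An absorbing bound}

Let $\lambda^4=\limsup\|\tilde p\|_\infty$, in the original variables. By Theorem 3.1(iii), $\lambda\le C$ and $\limsup\|p/m\|_\infty\le C\lambda^4$. By (\ref{gradc}), $\limsup\|F\|_\infty\le C\chi\lambda^2$. In view of Lemma 2.2(i), assertion (i) follows if we prove that $\lambda\le C\eps$ for small $\chi$.

Otherwise there is a sequence of parameters and solutions along which $\chi\to0$ and $\eps/\lambda\to0$. In this step only, we rescale with $\lambda$ in place of $\eps$ in (\ref{f}), and $o(1)$ refers to the sequence. For large times, $f\le C$ and $[f]\le1+o(1)$, while $G$ and the branching coefficient are $o(1)$. Duhamel's formula on an interval of length $T$ and (S3) give $f\le m+CT^{-1/2}+o(1)$. As $T$ is arbitrary, $f\le m+o(1)$ for large times.

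Move the origin to a late point where $[f]\ge1-o(1)$. Let $\mathsf k_s(x',v')\ge0$ be the kernel of $g\mapsto[S(s)g](0)$. By (\ref{kernel}), $\int\mathsf k_s\,dx'=m(v')$, and $\mathsf k_s\ge1/C$ on $B_1\times B_1$ for $1\le s\le3$. For these $s$, Duhamel's formula gives
\[
\iint\mathsf k_s\,(m-f(-s))+\int_0^s\!\iint\mathsf k_{s'}\,(wf)(-s')\,ds'\le o(1).
\]
Since $m-f\ge-o(1)$, both $f-m$ and $wf$ tend to zero in $L^1((-3,-1)\times B_1\times B_1)$. However, for $t\ge-2$ we have $w\ge\int_{-3}^{-2}\int_{B_1}fm\,dv\,ds$, and this tends to $\int_{B_1}m^2>0$ in measure on $B_1$. The contradiction proves (i).

\step{Step 2: Approximate solutions of the linearized equation}

Let $\zeta=x/t$ and $\mu=\nabla I(\zeta)$, so that $\zeta=\nabla H(\mu)$, and set
\[
\xi=tI(\zeta)+n\log t=\max_{\mu'}\xi_{\mu'},\qquad D_t=\partial_t+\zeta\cdot\nabla_x.
\]
Then $\nabla\xi=\mu$, $D_t\zeta=0$ and $D_t\xi=(\xi+n-n\log t)/t$. We work in the region $\xi\ge L$, $t\ge T$, with $L$ and $T$ large. There $\mu\cdot\zeta=H(\mu)+I(\zeta)\ge1/C$, so that, by (\ref{I}),
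\begin{equation}\label{mu}
1/C\le|\mu|^2\le C(1+\xi/t).
\end{equation}
For any function $U$,
\begin{equation}\label{conj}
e^\xi\cL(e^{-\xi}U)=\cA_\mu U+\Big(D_t+\hat v\cdot\nabla_x-\frac nt\Big)U.
\end{equation}
Taking the divergence in $\zeta$ of $(\hat v\varphi,\varphi)=0$ gives $(\hat v\cdot\nabla_\zeta\varphi,\varphi)=N/2$. By (E3) and (\ref{psi1}), $(\mu\cdot\hat v\,\psi_1,\varphi)=-\beta$. We can therefore define
\[
\psi_0=-\cA_\mu^{-1}\Big(\hat v\cdot\nabla_\zeta\varphi-\frac N2\varphi\Big),\qquad \psi_2=-\cA_\mu^{-1}(\mu\cdot\hat v\,\psi_1+\beta\varphi).
\]
By Lemma 2.4, $\nabla_\zeta$ maps $\cG$ to $\eps\cG$, and $\eps^{-2}\psi_0$, $\eps^{-1}\psi_1$, $\eps^{-2}\psi_2$ are polynomials in $\mu$ of degrees $0,1,2$ with coefficients in $\cG$. For a function $h(t,\xi)$, with primes denoting derivatives in $\xi$, set
\[
U_h=h\varphi+\frac ht\psi_0+h'\psi_1+h''\psi_2.
\]
Inserting this in (\ref{conj}) and using $n-N/2=1$, we find
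\begin{equation}\label{wkb}
e^\xi\cL(e^{-\xi}U_h)=\Big(h_t+\frac{\xi h'-h}t-\beta h''\Big)\varphi+\mathcal R,
\end{equation}
where
\begin{align*}
\mathcal R={}&\frac{n(1-\log t)}th'\varphi+\Big(D_t-\frac nt\Big)(U_h-h\varphi)+\mu\cdot\hat v\Big(\frac{h'}t\psi_0+h'''\psi_2\Big)\\
&+\frac{\hat v}t\cdot\Big(\frac ht\nabla_\zeta\psi_0+h'\nabla_\zeta\psi_1+h''\nabla_\zeta\psi_2\Big).
\end{align*}

\step{Step 3: Upper and lower barriers}

We choose
\[
h^+=\xi-\frac1\xi-\frac\xi{t^{1/4}},\qquad h^-=\xi+\frac1\xi+\frac\xi{t^{1/4}}-2L-\frac{\xi^2}t,\qquad \Upsilon=\frac1{\xi^3}+\frac\xi{t^{5/4}}.
\]
The function $h^-$ is used only for $L\le\xi\le3t$, where $\mu$ is bounded. Note that $\Upsilon\ge t^{-15/16}$. The bracket in (\ref{wkb}) is at least $\Upsilon/C$ for $h^+$, and at most $-\Upsilon/C+CL/t$ for $h^-$. In both cases, estimating each term of $\mathcal R$ by means of (\ref{mu}) gives
\[
|\mathcal R|\le C\big(\xi^{-4}+t^{-1}\log t+\xi t^{-2}\big).
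\]
Thus $|\mathcal R|+L/t$ is an arbitrarily small multiple of $\Upsilon$ if we take first $L$ and then $T$ large. To control this error for large velocities, we observe that (\ref{conj}), (E2) and (E3) imply
\[
e^\xi\cL(e^{-\xi}\eps^2\Upsilon)\ge\Upsilon(|u|^2/8-C)\ge\Upsilon(\langle u\rangle-C'\varphi).
\]
Set $U^\pm=U_{h^\pm}\pm\delta\eps^2\Upsilon$. There are structural $\delta$ and $L_0$ such that, for $L\ge L_0$ and $T\ge T(L)$,
\begin{equation}\label{strict}
\pm e^\xi\cL(e^{-\xi}U^\pm)\ge\tfrac12\delta\Upsilon\langle u\rangle.
\end{equation}
By (E2), $|U_h-h\varphi|\le C\eps(\xi^{1/2}+\xi/t)\varphi^{9/10}$. By Young's inequality,
\[
\xi\varphi+\delta\eps^2\Upsilon\ge(\xi\varphi)^{9/10}(\delta\eps^2\Upsilon)^{1/10}\ge C^{-1}\eps^{1/5}(\xi^{3/5}+\xi t^{-1/8})\varphi^{9/10}.
\]
After increasing $L_0$ and $T$, we therefore have
\begin{equation}\label{size}
|U_{h^\pm}-h^\pm\varphi|\le\tfrac18(\xi\varphi+\delta\eps^2\Upsilon).
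\end{equation}
In particular, $\frac12(\xi\varphi+\delta\eps^2\Upsilon)\le U^+\le C\xi$. The function $U^-$ is negative for $\xi=L$ and for $\xi=3t$, and its positive part has compact support at each time.

Finally, $|U^\pm|+|\cD U^\pm|\le C\xi^{3/2}\langle u\rangle$. Regard the first equation in (\ref{sys}) as a linear equation with given coefficients. By (\ref{strict}), there is a structural $\delta_1>0$ such that
\begin{itemize}
\item $e^{-\xi}U^+$ is a supersolution wherever $a_++|G|\le\delta_1\xi^{-5}$,
\item $e^{-\xi}U^-$ is a subsolution wherever $|a|+|G|+w\le\delta_1\xi^{-5}$.
\end{itemize}

\step{Step 4: The upper bound}

Since $H\ge(1+|\mu|^2)/C$, we have $\xi_\mu(t-s,x-y)\ge\xi_\mu(t,x)-\mu\cdot y+sH(\mu)/2$ for $s\ge0$ and $t-s$ large. Choose a structural $\theta_0\le1/2$ with $8d\theta_0|\mu|^2\le H(\mu)$ for all $\mu$. If $0<\theta\le\theta_0$ and $|g|\le e^{-\theta\xi_\mu(t-s,\cdot)}$, then
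\begin{equation}\label{heat}
|e^{sd\Delta}g|+s^{1/2}|\nabla e^{sd\Delta}g|\le Ce^{-\theta s/C}e^{-\theta\xi_\mu(t,\cdot)}.
\end{equation}

Fix $t_0$ such that (i) and $c\le2c_\infty$ hold for $t\ge t_0$. Take $L=L_0$. We evaluate the upper barrier at time $t+T$ and write $\hat\xi=\xi(t+T,x)$. For bounded $\mu$, (E2) gives $m\le C(\varphi_\mu+\eps^2)$. So there is a structural $A_1$ such that $f\le A_1e^{-\hat\xi}U^+$ on $\hat\xi=L$. By (\ref{I}),
\[
\hat\xi\le C|x|^2/(t+T)-(t+T)/C.
\]
We combine this with the Gaussian decay in Theorem 3.1(iii), and with the bound $a_+\le C'e^{-|x|^2/(C'(1+t))}$, which follows from the maximum principle for (\ref{c}). If $T$ is large, depending on the solution, we obtain:
\begin{itemize}
\item at time $t_0$, $f\le A_1e^{-\hat\xi}U^+$ for $\hat\xi\ge L$, and $|b|+|\nabla b|\le e^{-\theta_0\hat\xi}$ everywhere,
\item for all $t\ge t_0$, $a_+\le\frac12\delta_1\hat\xi^{-5}$ for $\hat\xi\ge L$.
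\end{itemize}
As long as $|G|\le\frac12\delta_1\hat\xi^{-5}$ for $\hat\xi\ge L$, Lemma 2.3 and (i) give $f\le C\Psi(\hat\xi)$, with a structural constant. Then $J\le Ce^{-\theta_0\hat\xi}$. We apply (\ref{heat}) in Duhamel's formula for $b$ and optimize in $\mu$, to get
\[
|b|+|\nabla b|\le Ce^{-\theta_0\hat\xi},\qquad |G|\le C\chi e^{-\theta_0\hat\xi},
\]
again with structural constants. For $\chi\le\chi_0$ this implies $|G|\le\frac14\delta_1\hat\xi^{-5}$ for $\hat\xi\ge L$. Since $G$ is continuous and has Gaussian decay, the estimates hold for all $t\ge t_0$.

For bounded $\mu$ we have $\hat\xi\ge\xi_\mu(t,x)-C$. Together with Theorem 3.1, this proves the bounds on $f$ and $b$ in (ii). The bound on $w$ follows by integration in time, because $w$ is bounded and $\partial_t\xi_\mu\le-1/C$ for large $t$.

\step{Step 5: The lower bound}

By (ii), $|a|+|G|+w\le Ce^{-\theta_0\xi}$ for $0\le\xi\le3t$. Choose $L$, depending on the solution, so that $e^{-\xi}U^-$ is a subsolution for $L\le\xi\le3t$ and $t\ge T(L)$. Since $f$ is positive and continuous, $f\ge A_0e^{-\xi}U^-$ at time $T(L)$, for some $A_0>0$. By Lemma 2.3 this inequality persists. With (\ref{size}), we obtain for large $t$
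\begin{equation}\label{lower}
e^\xi f\ge\tfrac12A_0\,\xi\,\varphi_{\nabla I(x/t)}-C\qquad\text{if }8L\le\xi\le t^{1/3}.
\end{equation}
Hence $[f]\ge1/C$ on a fixed layer $L'\le\xi\le2L'$, with $L'$ large, and $|\partial_t\xi|\le C$ there.

The function $\xi(t,\cdot)$ is convex, it is negative at the origin, and it is $o(1)$ at $R_\be(t)\be$. So if $|x|\le R_\be(t)$ and $|x|$ is large, the whole layer has passed over $x$ before time $t$, and $w(t,x)\ge1/C$. For bounded $x$ we use $w(1,x)>0$. This proves (iii). \hfill$\square$

\section{The leading edge}

The barriers determine $f$ ahead of the front up to a bounded factor. We now show that this factor converges. In this section $\eps$ is fixed and constants may depend on the solution.

\head{Proposition 5.1.} {\it Let $\chi\le\chi_0$. There are a continuous function $A:\Sigma\to(0,\infty)$ and a constant $C$ with the following property. Suppose that $t_i\to\infty$, $\mu_i\to\mu$ in $\Sigma$, $x_i-t_i\nabla H(\mu_i)=O(\log t_i)$ and $\xi_{\mu_i}(t_i,x_i)\to\ell>0$. Then
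\[
\limsup_{i\to\infty}\big\|e^\ell f(t_i,x_i,\cdot)-A(\mu)\,\ell\,\varphi_\mu\big\|_{L^2_v}\le C\log(2+\ell).
\]}

For $\mu\in\Sigma$, let $\Gamma(t,y)$ be the fundamental solution of $\partial_t+\hat v\cdot\nabla_y+\cA_\mu$, viewed as an operator on $L^2_v$. Let $Q=\nabla^2H(\mu)$, let $\mathsf g_t$ be the centered Gaussian density with covariance $tQ$, and let $\Pi=(\cdot,\varphi)\varphi$. The next lemma is a local limit theorem, which we prove by the spectral method of Nagaev \cite{Na}.

\head{Lemma 5.2.} {\it For $t\ge1$, uniformly in $\mu\in\Sigma$,
\[
\|\nabla_y\Gamma(t,y)-\nabla\mathsf g_t(y)\Pi\|\le Ct^{-n}e^{-|y|/(C\sqrt t)}.
\]}

\head{Proof.} The Fourier transform of $\Gamma$ is $T_t(\kappa)=\exp(-t(\cA_\mu+i\kappa\cdot\hat v))$. These operators are compact and depend analytically on $\kappa\in\mathbb C^N$. Let $|{\rm Im}\,\kappa|\le1$ and $t\le1$. If we omit $r$ from $\cA_\mu$, formula (\ref{kernel}) bounds their norm by $Ce^{-|\kappa|^2t^3/C}\le C'e^{-|\kappa|^{2/3}t}$. Since $r$ is bounded, Gronwall's lemma gives $\|T_t(\kappa)\|\le Ce^{-|\kappa|^{2/3}t}$.

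For real $\kappa\ne0$ we have $\|T_1(\kappa)\|<1$. Indeed, $\frac d{dt}\|T_tg\|^2=-2(\cA_\mu T_tg,T_tg)$. If the norm were $1$, it would be attained at some $g$, and $T_tg$ would be a multiple of $\varphi$ for $0<t<1$. Then $\kappa\cdot\hat v\,\varphi$ would be a multiple of $\varphi$, which is false. By continuity, for each $\kappa_0>0$ there is $\kappa_1>0$ such that
\[
\|T_t(\kappa)\|\le Ce^{-t/C}e^{-|\kappa|^{2/3}}\qquad\text{for }t\ge1,\ |{\rm Re}\,\kappa|\ge\kappa_0,\ |{\rm Im}\,\kappa|\le\kappa_1.
\]
For small complex $\kappa$, analytic perturbation theory gives $T_t(\kappa)=e^{t\lambda(\kappa)}\Pi(\kappa)+O(e^{-t/C})$. Here $\Pi(\kappa)=\Pi+O(|\kappa|)$ and, by (E3), $\lambda(\kappa)=-\frac12\kappa\cdot Q\kappa+O(|\kappa|^3)$.

In the inversion formula for $\Gamma-\mathsf g_t\Pi$, we shift the contour to ${\rm Im}\,\kappa=\kappa_1t^{-1/2}y/|y|$. This produces the factor $e^{-\kappa_1|y|/\sqrt t}$. On the new contour, for $|{\rm Re}\,\kappa|\le\kappa_0$,
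\[
\|e^{t\lambda(\kappa)}\Pi(\kappa)-e^{-t\kappa\cdot Q\kappa/2}\Pi\|\le C(|\kappa|+t|\kappa|^3)e^{-t|\kappa|^2/C}.
\]
Multiplying by $|\kappa|$ and integrating gives $Ct^{-n}$. The other contributions are exponentially small in $t$. \hfill$\square$

\head{Proof of Proposition 5.1.} All estimates below are uniform in $\mu\in\Sigma$.

\step{Step 1: Convergence of a first moment}

Let $\zeta=\nabla H(\mu)$ and $y=x-t\zeta$. Then $\xi_\mu=\mu\cdot y+n\log t$. The function $z(t,y,v)=e^{\mu\cdot y}f(t,x,v)$ solves
\[
\partial_tz+\hat v\cdot\nabla_yz+\cA_\mu z=\cN:=e^{\mu\cdot y}\big((a-w)f+G\cdot\cD f\big).
\]
By Theorem 4.1(ii) and Lemma 2.2(ii), $\langle v\rangle^N(f+|\cD f|)\le C\Psi(\xi_{\mu'})$ for $t\ge2$ and bounded $\mu'$. We take $\mu'=\mu+2t^{-1/2}y/|y|$, for which $\xi_{\mu'}=\xi_\mu+2|y|/\sqrt t+O(1)$. With $\theta=\theta_0/2$, we obtain
\begin{equation}\label{zN}
\langle v\rangle^Nz\le Ct^{1/2-n}e^{-|y|/\sqrt t},\qquad \langle v\rangle^N|\cN|\le Ct^{-n}e^{-\theta|\xi_\mu|-|y|/\sqrt t}.
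\end{equation}
Writing $\|\cdot\|$ for the norm of $L^2_v$, we deduce
\begin{equation}\label{mom}
\int|y|^l\|z\|\,dy\le C_lt^{(l-1)/2},\qquad \int(1+|\mu\cdot y|)\|\cN\|\,dy\le Ct^{-3/2}\log t.
\end{equation}
By (\ref{psi1}),
\[
\frac d{dt}\int(z,\mu\cdot y\,\varphi-\psi_1)\,dy=\int(\cN,\mu\cdot y\,\varphi-\psi_1)\,dy,
\]
and the right hand side is integrable in time. Since $\int\|z\|dy\to0$, the moment $\int\mu\cdot y\,(z,\varphi)\,dy$ converges to a limit $M(\mu)$. The convergence is uniform, so $M$ is continuous. We set $A(\mu)=\mathsf g_1(0)M(\mu)/\beta$.

\step{Step 2: Reflection across the front}

Let $\nu=Q\mu/(2\beta)$. Then $\mu\cdot\nu=1$ and
\begin{equation}\label{conormal}
\nu\cdot\nabla\mathsf g_t(y)=-\frac{\mu\cdot y}{2\beta t}\,\mathsf g_t(y).
\end{equation}
We drop the index $i$, write $\ell$ for $\xi_\mu(t,x)$, and set $y_0=x-t\zeta-\ell\nu$. Thus $y_0=O(\log t)$ and $\mu\cdot y_0=-n\log t$. The difference
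\[
Z=t^n\big(z(t,y_0+\ell\nu)-z(t,y_0-\ell\nu)\big)
\]
equals $e^\ell f(t,x,\cdot)+O(1)$ in $L^2_v$. We express $Z$ by Duhamel's formula, starting at $s_0=t^{1/2}$. A source at $(s,y')$ with $s\le t-1$ enters through the kernel
\begin{equation}\label{refl}
t^n\int_{-\ell}^\ell\nu\cdot\nabla\Gamma(t-s,y_0+\ell'\nu-y')\,d\ell'.
\end{equation}
There are four contributions.

(a) {\it The value $z(s_0)$.} By Lemma 5.2 and (\ref{conormal}), for fixed $\ell$ the kernel (\ref{refl}) equals
\[
\ell\beta^{-1}\mathsf g_1(0)\,(\mu\cdot y')\,\Pi+O\big(\log t+|y'|^2t^{-1/2}\big).
\]
By (\ref{mom}), this contribution tends to $A(\mu)\ell\varphi$.

(b) {\it The source for $s_0\le s\le t/2$.} For fixed $\ell$, the kernel is $O(\log t+|\mu\cdot y'|)$. By (\ref{mom}), the contribution is $O(s_0^{-1/2}\log^2t)$, which tends to zero.

(c) {\it The source for $t/2\le s\le t-1$.} Put $\tau=t-s$ and $l=\mu\cdot(y_0-y')$. By (\ref{zN}), $t^n\|\cN\|\le Ce^{-\theta|l|}$. In the decomposition $\R^N=\R\nu\oplus\mu^\perp$, the density $\mathsf g_\tau$ is the product of a one dimensional Gaussian $\mathsf h_\tau$ of variance $2\beta\tau$ and a transversal Gaussian. Moreover,
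\[
\int_0^\infty|\mathsf h_\tau(l+\ell)-\mathsf h_\tau(l-\ell)|\,d\tau=\frac{\big||l+\ell|-|l-\ell|\big|}{2\beta}\le\frac{|l|}\beta.
\]
So the Gaussian part of $\Gamma$ contributes at most $C$, independently of $\ell$. After integration in the transversal variables, the remainder in Lemma 5.2 contributes at most
\[
C\int_\R e^{-\theta|l|}\int_{-\ell}^\ell\int_1^\infty\tau^{-3/2}e^{-|l+\ell'|/(C\sqrt\tau)}\,d\tau\,d\ell'\,dl\le C\log(2+\ell).
\]

(d) {\it The source for $t-1\le s\le t$.} By (S1) and (\ref{zN}), this contributes at most $C$.

Adding (a)-(d) proves the estimate. At the points considered, $\xi=\xi_\mu+o(1)$ and $\nabla I(x/t)\to\mu$. Comparing with (\ref{lower}) and letting $\ell\to\infty$, we find $A(\mu)\ge A_0/2>0$. \hfill$\square$

\section{Solutions defined for all times}

Let $\mu\in\Sigma$ and $\ell=\ell(t,x)=\mu\cdot x-H(\mu)t$. A {\it $\mu$-front} is a solution of (\ref{sys}) for all $t\in\R$ such that
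\begin{gather*}
w=\int_{-\infty}^t[f]\,ds,\qquad b=\int_{-\infty}^te^{(t-s)d\Delta}\big((1-\eps^2b)J\big)\,ds,\\
0\le f\le K_0(m+\eps^2),\qquad 0\le b\le\eps^{-2},\qquad |G|\le K_0\chi,
\end{gather*}
and
\begin{equation}\label{norm}
e^\ell f-\ell\varphi_\mu=o(\ell)\quad\text{as }\ell\to+\infty,\quad\text{uniformly in }(t,x,v).
\end{equation}
It is not assumed to be planar or to travel. In this section constants are structural unless a dependence is indicated. We first prove two linear estimates, one ahead of the front and one behind it. In both, $g$ is bounded and continuous up to the boundary, and $\nabla_vg$ is locally bounded.

\head{Lemma 6.1.} {\it Let $0<\theta\le1$. Assume that $\cL g\le e^{-(1+\theta)\ell}$ for $\ell>0$, that $g\le1$ for $\ell=0$, and that $e^\ell g\le o(\ell)$ uniformly as $\ell\to\infty$. Then $g\le C_\theta e^{-\ell}$ for $\ell\ge0$.}

\head{Proof.} Since $\mu\in\Sigma$, the number $\kappa_\lambda=H(\lambda\mu)-\lambda H(\mu)$ is comparable to $(\lambda-1)^2$. For a function $\psi(v)$,
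\[
\cL(e^{-\lambda\ell}\psi)=e^{-\lambda\ell}(\cA_{\lambda\mu}-\kappa_\lambda)\psi.
\]
Let $0\le\lambda\le2+1/\eps$ and $\lambda\ne1$. By (E2) and (E3), $\eps^2(\cA_{\lambda\mu}-\kappa_\lambda)1\ge1-C_1\varphi_{\lambda\mu}$, and $\varphi_{\lambda\mu}\le\delta+C_\delta\varphi_\mu$ for every $\delta>0$. Hence
\[
B_\lambda=e^{-\lambda\ell}\big(\eps^2-C_1\kappa_\lambda^{-1}\varphi_{\lambda\mu}\big)\qquad\text{satisfies}\qquad\cL B_\lambda\ge e^{-\lambda\ell}.
\]
The functions $e^{-\ell}\varphi_\mu$ and $e^{-\ell}(\ell\varphi_\mu+\psi_1)$ are annihilated by $\cL$. Set
\begin{align*}
U&=B_{1+\theta}+3\eps^{-2}B_{1+1/\eps}+C_\theta e^{-\ell}\varphi_\mu,\\
U_R&=C_\eps e^{-\ell}(\ell\varphi_\mu+\psi_1)+3\eps^{-2}Re^{-R}B_0.
\end{align*}
Since $\eps^2\kappa_{1+1/\eps}\ge1/C$, we can choose $C_\theta$ independently of $\eps$ so that $U\ge2$ for $\ell=0$. We choose $C_\eps$ so that $e^RU_R\ge2R-O(1)$ for $\ell=R$. For small $\delta>0$ and then large $R$, it follows that $g\le U+\delta U_R$ on both faces of the slab $0<\ell<R$. Inside the slab, $\cL(g-U-\delta U_R)\le0$.

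The slab has no initial time. However, $V=B_2+C'_\eps e^{-\ell}\varphi_\mu$ is bounded on it, and for large $C'_\eps$ both $V$ and $\cL V$ are bounded below by positive constants. So $e^{-\theta't}V$ is a supersolution for small $\theta'>0$, and it tends to infinity as $t\to-\infty$. Lemma 2.3 gives $g\le U+\delta U_R+\delta'e^{-\theta't}V$ for every $\delta'>0$. We let $\delta'\to0$, $R\to\infty$ and $\delta\to0$, in this order. The result is $g\le U\le C_\theta'e^{-\ell}$. \hfill$\square$

\head{Lemma 6.2.} {\it There are $\theta_1,\delta_2>0$ such that the following holds for small $\eps$. Let $\Omega\subset\R^{1+N}$ be open. Assume that, in $\Omega\times\R^N$,
\[
\cL g=(a-w)g+G\cdot\cD g+h,\qquad w-a\ge4/3,\qquad |G|\le\delta_2.
\]
Then, for $X=(t,x)\in\Omega$,
\[
|g(X,v)|\le C\sup_{\Omega\times\R^N}|h|+C\sup_{X',v'}e^{-\theta_1|X-X'|}\frac{|g(X',v')|}{m(v')+\eps^2},
\]
where $X'=(t',x')$ runs over the points of $\partial\Omega$ with $t'\le t$.}

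\head{Proof.} Move the origin to $X$. By (E1), we can fix $\theta>0$ such that $H(\nu)+\theta\le7/6$ for $|\nu|=\theta$ and small $\eps$. Apply $\cL+w-a-G\cdot\cD$ to $e^{-\theta t-\nu\cdot x}(\varphi_\nu+\delta\eps^2)$. The result is at least
\[
e^{-\theta t-\nu\cdot x}\big(\tfrac16\varphi_\nu+\delta(|v|^2/8-C)-C\delta_2\langle v\rangle\big)\ge\delta e^{-\theta t-\nu\cdot x},
\]
if we take first $\delta$ and then $\delta_2$ small. We sum these functions over the $2N$ vectors $\nu$ of length $\theta$ along the axes. For $t'\le0$, the sum is at least $e^{\theta_1|X'|}(m+\eps^2)/C$, with $\theta_1=\theta/\sqrt N$. Any positive multiple of it exceeds $|g|$ far from the origin. We conclude by applying Lemma 2.3 to $\pm g$. \hfill$\square$

\medskip
Let $w_*$ be the critical Fisher-KPP front, that is, the decreasing solution of
\[
w_*''+2w_*'+w_*-\tfrac12w_*^2=0,\qquad w_*(-\infty)=2,\quad w_*(+\infty)=0.
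\]
It is classical (see \cite{Br,NRR}) that this solution exists and that, after a translation, $w_*(\ell)=\frac12\ell e^{-\ell}+O(e^{-\ell})$ as $\ell\to+\infty$.

\head{Proposition 6.3.} {\it There are structural constants $\eps_0,\theta_2,L>0$ and $\chi_1\in(0,\chi_0]$ with the following property. If $\eps\le\eps_0$ and $\chi\le\chi_1$, there is at most one $\mu$-front for each $\mu\in\Sigma$. It depends only on $(\ell,v)$, and it satisfies
\begin{equation}\label{tails}
|f-\ell e^{-\ell}\varphi_\mu|\le Ce^{-\ell}\ \ (\ell\ge0),\quad f\le Ce^{\theta_2\ell}\ \ (\ell\le0),\quad w\ge\tfrac74\ \ (\ell\le-L).
\end{equation}
As $\eps\to0$, $f+2m\,w_*'(\ell)$ and $w-w_*(\ell)$ tend to zero uniformly.}

\head{Proof.}

\step{Step 1: Universal bounds ahead of the front}

No rate is assumed in (\ref{norm}), so we must first find one. For $B\ge0$ put $\ell'=\ell-B$ and
\[
\mathsf n(B)=\sup_{\ell'\ge0}f/\Psi(\ell').
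\]
This is finite, and it tends to zero as $B\to\infty$. Let $K_1$ be a structural bound for $K_0(m+\eps^2)$. Then
\begin{equation}\label{down}
\mathsf n(B')\le3\max(K_1,\mathsf n(B))\qquad\text{for }B-1\le B'\le B.
\end{equation}
Suppose that $\mathsf n(B)\le\Lambda$, where $\Lambda\ge K_1$. Then $f\le\Lambda\Psi(\ell')$ everywhere, and $w\le C\Lambda(1+\ell'_-)\Psi(\ell')$. Estimate (\ref{heat}) holds for all times with $\ell'$ in place of $\xi_\mu$, and it gives $b+|\nabla b|\le C\Lambda e^{-\theta_0\ell'}$. Lemma 2.2(ii), with $-wf$ as the source, gives $|\cD f|\le C_\Lambda e^{-(1-\theta_0/2)\ell'}$. Since $a\le0$ and $|G|\le C\eps|\nabla b|$,
\[
\cL f\le C_\Lambda\eps\,e^{-(1+\theta_0/2)\ell'}.
\]
We apply Lemma 6.1, in the variable $\ell'$, to a multiple of $g=f-e^{-\ell}(\ell'\varphi_\mu+\psi_1)$. This is allowed by (\ref{norm}), and $g\le K_1+C$ for $\ell'=0$. If $C_\Lambda\eps\le1$, we obtain $\mathsf n(B)\le C_2$, where $C_2$ does not depend on $\Lambda$.

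Fix $\Lambda=3\max(K_1,C_2)$, and then take $\eps$ small. Starting from large $B$ and descending by means of (\ref{down}), we reach $\mathsf n(0)\le C_2$. Therefore, for $0<\theta\le\theta_0$,
\begin{equation}\label{univ}
f\le C\Psi(\ell),\qquad w\le C(1+\ell_-)\Psi(\ell),\qquad b+|\nabla b|\le C_\theta e^{-\theta\ell}.
\end{equation}
Now $|\cL f|\le Ce^{-(1+\theta_0/2)\ell}$ for $\ell\ge0$. Lemma 6.1, applied to $\pm g$ with $B=0$, gives the first bound in (\ref{tails}).

\step{Step 2: The diffusive limit}

As $\eps\to0$, (E1) shows that $|\mu|\to1$ and $H(\mu)\to2$ on $\Sigma$. We need the following fact, in which $|\mu|=1$ and $\ell=\mu\cdot x-2t$:
\begin{equation}\label{liouville}
\left.\begin{array}{l}\partial_tY=\Delta Y+(1-V)Y\ \text{ in }\R^{1+N}\\ V\ge\frac12w_*(\ell),\quad |Y|\le Ce^{-\ell}\end{array}\right\}\quad\Longrightarrow\quad Y=0.
\end{equation}
Here $V$ is continuous. Indeed, in the frame moving with velocity $2\mu$, the function $Z=e^\ell Y$ is a bounded solution of $\partial_tZ=\Delta Z-VZ$ for all times. The potential is nonnegative, and it is bounded below by a positive constant on a fixed half space. Brownian motion spends an infinite time in that half space, so the Feynman-Kac formula gives $Z=0$.

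Consider any sequence of fronts with $\eps\to0$. By (\ref{univ}), $a$ and $G$ tend to zero locally uniformly. By Lemma 2.2(iii), along a subsequence $f\to my$ and $w\to\bar w=\int_{-\infty}^ty\,ds$. Since $\int rm^2=1$, we have $\partial_ty=\Delta y+(1-\bar w)y$. Integrating in time,
\[
\partial_t\bar w=\Delta\bar w+\bar w-\tfrac12\bar w^2.
\]
By Step 1, $|\bar w-w_*(\ell)|\le Ce^{-\ell}$. We apply (\ref{liouville}) to this difference, with $V=(\bar w+w_*)/2$, and find $\bar w=w_*(\ell)$.

The class of $\mu$-fronts is invariant under the translations in $(t,x)$ that preserve $\ell$. Hence $w-w_*(\ell)$ and $f+2mw_*'(\ell)$ tend to zero uniformly on every slab $|\ell|\le C$, and uniformly over all fronts.

\step{Step 3: Decay behind the front}

Fix $L$ with $w_*(-L)>7/4$. For small $\eps$, we have $w\ge7/4$ on $\ell=-L$. Since $w$ increases with time, the same holds for $\ell\le-L$. Let $K_0\chi_1\le\delta_2$. Lemma 6.2 in $\{\ell<-L\}$ gives $f\le Ce^{\theta_2\ell}$, with $\theta_2=\theta_1/3$. This completes (\ref{tails}) and shows that the convergence in Step 2 is uniform on the whole space. It also gives $w\le C$ and, by Lemma 2.2(ii),
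\begin{equation}\label{both}
f+|\cD f|\le C\min(e^{\theta_2\ell},\Psi(\ell)).
\end{equation}

\step{Step 4: Uniqueness}

Suppose that, along a sequence $\eps\to0$, there are two different fronts $(f_1,b_1)$ and $(f_2,b_2)$ with the same $\mu$. By (\ref{tails}), $X=\sup e^{\ell_+}|f_1-f_2|$ is finite. Let $\theta=\frac12\min(\theta_0,\theta_2)$. The difference $b_1-b_2$ solves the heat equation with source $(1-\eps^2b_2)(J_1-J_2)-\eps^2J_1(b_1-b_2)$. We apply (\ref{heat}) and absorb the second term, which is possible by (\ref{univ}). We get
\[
|b_1-b_2|+|\nabla(b_1-b_2)|\le CXe^{-\theta\ell},\qquad |a_1-a_2|+|G_1-G_2|\le C\eps Xe^{-\theta\ell}.
\]
In particular $X>0$. Set $g=(f_1-f_2)/X$ and $\bar w=(w_1-w_2)/X$. Then $|\bar w|\le C(1+\ell_-)e^{-\ell_+}$, and
\[
\cL g=(a_1-w_1)g+G_1\cdot\cD g+h,\qquad h=-\bar wf_2+O(\eps)e^{-\theta\ell}(f_2+|\cD f_2|).
\]
By (\ref{univ}), (\ref{both}) and Lemma 2.2(ii),
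\begin{equation}\label{diff}
|h|\le C\min(e^{\theta\ell},e^{-(1+\theta/2)\ell}),\quad |\cD g|\le Ce^{-\ell_+},\quad |\cL g|\le Ce^{-(1+\theta/2)\ell_+}.
\end{equation}
By Lemma 2.2(iii) and Step 2, along a subsequence $g\to my$ and $\bar w\to Y=\int_{-\infty}^ty\,ds$, where
\[
\partial_ty=\Delta y+(1-w_*(\ell))y-Y\,\partial_t\big(w_*(\ell)\big).
\]
Integrating in time gives $\partial_tY=\Delta Y+(1-w_*)Y$, so $Y=0$ by (\ref{liouville}). Using translations again, we see that $g$, $h$ and $\cL g$ tend to zero uniformly on every slab.

By (\ref{diff}), it follows that $|\cL g|\le o(1)e^{-(1+\theta/4)\ell}$ for $\ell\ge0$. Lemma 6.1 then gives $|g|\le o(1)e^{-\ell}$ for $\ell\ge0$. It also follows that $h\to0$ uniformly. Lemma 2.2(i), with the weight $e^{|\ell|}$, gives $|g|\le o(1)(m+\eps^2)$ on $\ell=-L$. Lemma 6.2 then gives $g\to0$ uniformly for $\ell\le-L$. Altogether $\sup e^{\ell_+}|g|\to0$, whereas this supremum equals $1$. Uniqueness follows for small $\eps$.

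A unique front coincides with its translates along the level sets of $\ell$, so it depends only on $(\ell,v)$. \hfill$\square$

\section{Convergence to the soliton}

We can now state the main result. Recall that $\eps^2=\alpha(c_\infty)\int\rho m^2dv$ and $\chi=d_1c_\infty$. Both tend to zero with $c_\infty$.

\head{Theorem 7.1.} {\it Assume (H1), and let $\eps\le\eps_0$ and $\chi\le\chi_1$, where $\eps_0$ and $\chi_1$ are the structural constants of Proposition 6.3.
\begin{itemize}
\item[(i)] For each $\mu\in\Sigma$ there is exactly one $\mu$-front. It is a planar travelling wave $(f_\mu(\ell,v),b_\mu(\ell),w_\mu(\ell))$ of the full system (\ref{sys}). The profile $f_\mu$ is positive, depends continuously on $\mu$, and satisfies (\ref{tails}).
\item[(ii)] Let the data satisfy (H2)-(H3), and let $A$ be the function given by Proposition 5.1. For $x=|x|\be$, set
\[
\ell_*(t,x)=(\mu_\be\cdot\be)(|x|-s_\be t)+\frac{N+2}2\log t-\log A(\mu_\be).
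\]
Then
\[
\lim_{t\to\infty}\ \sup_{x,v}\big|f(t,x,v)-f_{\mu_\be}(\ell_*(t,x),v)\big|=0.
\]
\item[(iii)] The final density of vessels forgets the data at large distances: $w(\infty,x)-w_{\mu_\be}(-\infty)\to0$ as $|x|\to\infty$.
\end{itemize}}

Undoing the scaling turns (ii) into (\ref{main}), with $s(\be)=\eps s_\be$, $\lambda(\be)=\eps\mu_\be\cdot\be$ and $P_\be(y,v)=\eps^4m(v)f_{\mu_\be}(\lambda(\be)y,v)$.

\head{Proof.}

\step{Step 1: Limits along the front}

Take any data satisfying (H2)-(H3). Let $t_i\to\infty$ and $x_i=|x_i|\be_i$, with $\be_i\to\be$ and $\ell_*(t_i,x_i)\to\ell_0\in\R$. Put $\mu=\mu_\be$. By Theorem 3.1, Lemma 2.2 and parabolic regularity, the translates of $f$, $b$ and $\nabla b$ by $(t_i,x_i)$ converge along a subsequence, locally uniformly in $(t,x)$ and uniformly in $v$. Theorem 4.1(ii) controls the distant past. It shows that the translates of $w$ converge too, and that the limit satisfies the two integral formulas in the definition of a $\mu$-front. The required bounds follow from Theorem 4.1(i) and from $c\ge0$.

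For fixed $(t,x)$, the points $(t_i+t,x_i+x)$ lie within $O(\log t_i)$ of the ray with velocity $\nabla H(\mu_{\be_i})=s_{\be_i}\be_i$, and $\xi_{\mu_{\be_i}}$ tends there to $\ell'+\log A(\mu)$, where $\ell'=\ell(t,x)+\ell_0$. By Proposition 5.1, the limit $f^\infty$ satisfies
\[
\|e^{\ell'}f^\infty-\ell'\varphi_\mu\|_{L^2_v}\le C\log\ell'\qquad\text{for large }\ell'.
\]
The function inside the norm has Lipschitz constant $C\ell'$ in $v$, by Lemma 2.2(ii). Its supremum is therefore $o(\ell')$, which is (\ref{norm}). So the limit is a translate of a $\mu$-front.

Every $\mu\in\Sigma$ arises in this way. Existence follows, and Proposition 6.3 gives uniqueness and (\ref{tails}). Positivity follows as in Section 2. Since the constants in (\ref{tails}) are uniform, a limit of $\mu_i$-fronts with $\mu_i\to\mu$ is a $\mu$-front. This gives the continuity in $\mu$ and completes (i).

By uniqueness, $f^\infty=f_\mu(\ell+\ell_0,\cdot)$ for every subsequence. Hence, for each $L'$,
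\begin{equation}\label{local}
\sup_{|\ell_*|\le L',\ v}\big(|f-f_{\mu_\be}(\ell_*,v)|+|w-w_{\mu_\be}(\ell_*)|\big)\to0\qquad\text{as }t\to\infty.
\end{equation}

\step{Step 2: The region behind the front}

Define the arrival time
\[
T(x)=\frac{|x|}{s_\be}+\frac{n\log|x|}{H(\mu_\be)}.
\]
It is Lipschitz for $|x|\ge1$. For large $|x|$ we have $\ell_*(T(x),x)=O(1)$, and for large $t$ we have $-C\le\partial_t\ell_*\le-1/C$. By (\ref{local}), (\ref{tails}) and the monotonicity of $w$, there are $L_1$ and $R_1$ such that $w\ge3/2$ in
\[
\Omega=\{(t,x):\ |x|>R_1,\ t>T(x)+L_1\}.
\]
Increasing $R_1$, we may assume that $a\le1/6$ and that Theorem 4.1(i) holds in $\overline\Omega$. We apply Lemma 6.2. On the part of $\partial\Omega$ where $t=T(x)+L_1$, we use $f\le K_0(m+\eps^2)$. On the part where $|x|=R_1$, we use $f\le CE(t/\eps^2)$, with $E$ as in Theorem 3.1. We obtain, in $\Omega$,
\begin{equation}\label{wake}
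f\le Ce^{-(t-T(x))/C}+Ce^{-|x|/C}\tilde E(t),\qquad \tilde E(t)=\sup_{0\le s\le t}e^{-(t-s)/C}E(s/\eps^2).
\end{equation}
By Theorem 3.1(ii), $\tilde E$ is integrable and tends to zero.

\step{Step 3: Uniform convergence}

Let $t_i\to\infty$ and let $x_i$ be arbitrary. Passing to a subsequence, we have three cases. If $\ell_*(t_i,x_i)$ is bounded, we use (\ref{local}). If it tends to $+\infty$, both terms in (ii) tend to zero, by Theorem 4.1(ii) and (\ref{tails}). If it tends to $-\infty$, the soliton tends to zero by (\ref{tails}). So does $f$: by Theorem 3.1(ii) if $x_i$ is bounded, and by (\ref{wake}) if $|x_i|\to\infty$, because then $t_i-T(x_i)\to\infty$. This proves (ii).

Finally, integrating (\ref{wake}) in time gives, for $L'\ge L_1$,
\[
0\le w(\infty,x)-w(T(x)+L',x)\le Ce^{-L'/C}+Ce^{-|x|/C}.
\]
We let $|x|\to\infty$, using (\ref{local}), and then $L'\to\infty$, using (\ref{tails}). This proves (iii). \hfill$\square$

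\end{document}
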